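\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\title{On a convergent low temperature expansion of the Ising model
with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a convergent low temperature expansion for every Ising model with a
unique ground state. The couplings can have any sign and range, and the external
field is arbitrary. Convergence is governed by two numbers: a bound $g$ on the
diagonal of the propagator of the Ising field, and a measure $\Lambda$ of
frustration. We prove that the partition function has no zeros when
$\re\beta\ge 7g/2$ and $45\Lambda|\beta|\le g\,e^{2\re\beta/g}$, whatever the
number of spins, and that $45$ cannot be replaced by $5$. The ordinary low
temperature series can thus diverge at any temperature, but with a smooth energy
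cutoff it converges geometrically. For ferromagnets it suffices that the
magnetization be uniformly positive at one temperature. On every transitive
graph, the plus state is therefore analytic for $\beta>168\beta_c$.
\end{abstract}

\section{Introduction}
Does the Ising model have a convergent low temperature expansion when nothing is
assumed about the geometry of its couplings? We show here that it does, and that
the temperature at which convergence sets in can be read from the inverse of the
coupling matrix.

On regular lattices this is the subject of contour expansions \cite{fv}, and for
the nearest neighbor ferromagnet analyticity is known well beyond their range
\cite{ott,dg}. Convergent expansions have also been built on expanders
\cite{jkp}, for power law ferromagnets \cite{abmrw,bc} and, for the hard-core
model, on graphs with a bounded cycle basis \cite{chp}. Low temperature
algorithms are known for graphs of low threshold rank \cite{narang}. Each of
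these constructions uses the structure of its class of graphs. For general graphs,
the existence of an ordered phase follows from transience or isoperimetry
\cite{dgrsy,est,hst}. Those arguments are probabilistic, and do not provide
analyticity or an expansion.

Our starting point is the field theory of Caravelli \cite{car}, which represents
the Ising model with arbitrary couplings by a scalar field, whose propagator is
the inverse coupling matrix, and an auxiliary field. In that work the auxiliary
field is given a mass $m$, and the diagrams that survive as $T,m\to0$ at fixed
$T/m^2$ are summed into a determinant. The expansion is formal and requires
$h=0$, and its distance from the Ising free energy is not estimated. We remove
the mass and the scaling limit, allow any $h$, and bound the error per spin
uniformly in the size of the system. As far as we know, neither such a bound nor
the underlying absence of zeros was available, even for ferromagnets on general
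weighted graphs.

The main tool is a maximum principle. We average the energy over spin flips,
which gives a convex family of twisted models, and compare each complex partition
function with the action of a free field in the same background. The comparison
turns out to be worst for the original model, and no contours are needed.

In the next two sections we define the parameters and evaluate them in simple
cases. Section~4 proves the absence of zeros in the region (\ref{horn}).
Section~5 derives the expansion, whose error bound is eqn.~(\ref{main}), and
discusses optimality. Section~6 treats correlations.

\section{Mapping on the ground state background}
We consider spins $\sigma_i=\pm1$ on $V=\{1,\dots,n\}$, with
\[
H(\sigma)=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_ih_i\sigma_i
=-\sum_\ell J_\ell\sigma_\ell .
\]
In the last expression we have added a frozen spin $\sigma_0=1$ with
$J_{0i}=h_i$. The sum is over the bonds $\ell=\{i,j\}\subset V\cup\{0\}$, and
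$\sigma_\ell=\sigma_i\sigma_j$. If $h=0$ we freeze one of the original spins and
call it $0$, which halves the partition function.

We assume that the ground state is unique. This holds for almost all couplings,
and for every ferromagnet ($J_\ell\ge0$) whose sites are all connected to $0$.
After changing the signs of some spins, the ground state is $\one=(1,\dots,1)$.
Then
\begin{equation}
Z=e^{-\beta H(\one)}\,\Xi(\beta),\qquad
\Xi(\beta)=\sum_\sigma e^{-\beta E(\sigma)},\qquad
E(\sigma)=\sum_\ell J_\ell(1-\sigma_\ell),
\end{equation}
with $E(\sigma)>0$ for $\sigma\ne\one$.

\subsection{Ising energy and the propagator}
In terms of the Laurent coefficients of the two fields, the path integral of
\cite{car} at $m=0$ reads
\[
Z=\pi^{-n}\int d\chi\,d\eta\;
e^{-\beta H(\chi)+i\sum_j\eta_j(\chi_j^2-1)} .
\]
The exponent is stationary at $\chi=\one$, $\eta_j=i\beta d_j/2$, where
$d_j=h_j+\sum_{k\in V}J_{jk}$ and $J_{jj}=0$. At this value of $\eta$ it equals
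\begin{equation}
-\beta H(\one)-\frac\beta2(\one-\chi)^TL(\one-\chi),\qquad
L_{ij}=d_i\delta_{ij}-J_{ij}\quad(i,j\in V).
\end{equation}
The propagator in this background is thus $TL^{-1}$, for any external field, and
$E(\sigma)=\frac12(\one-\sigma)^TL(\one-\sigma)$. Only this last identity will be
used. At fixed $n$, $\log\Xi$ is exponentially small in $1/T$, so all its
coefficients in powers of $T$ vanish. The terms of our expansion will accordingly
be exponentials.

\subsection{What replaces the lattice?}
The couplings enter our estimates through two numbers. The first is any
$\Lambda\ge1$ such that
\begin{equation}
\sum_\ell|J_\ell|(1-\sigma_\ell)\le\Lambda E(\sigma)
\qquad\text{for all }\sigma .
\label{frus}
\end{equation}
This is a form of the stability condition of Bilu and Linial \cite{bl}. A finite
$\Lambda$ always exists, and for ferromagnets we take $\Lambda=1$.

The second is a number $g>0$ which is \emph{admissible} in one of two senses:
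\begin{itemize}
\item[(A)] There is a positive definite matrix $G$ with $G_{ii}\le g$ for all
$i$, such that $Q(f)=\frac12(\one-f)^TG^{-1}(\one-f)$ satisfies
$Q(\sigma)\le E(\sigma)$ for all spin configurations.
\item[(B)] The model is a ferromagnet, and for some $\beta_0>0$ we have
$\langle\sigma_i\rangle_{\beta_0}\ge24\beta_0/g$ for all $i$.
\end{itemize}
When $L$ is positive definite we can take $G=L^{-1}$, and $Tg$ is the largest
single-site tadpole of the field theory. In general we can take
$G=\Lambda\tilde L^{-1}$, where $\tilde L$ is built from the $|J_\ell|$. This
matrix is positive definite because uniqueness of the ground state forces every
site to be connected to $0$. Thus (A) applies to every model under consideration.

The complex inverse temperatures we shall control are
\begin{equation}
\mathcal H=\Big\{\beta\in\mathbb C:\ \re\beta\ge\tfrac72g,\quad
45\Lambda|\beta|\le g\,e^{2\re\beta/g}\Big\}.
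\label{horn}
\end{equation}
This set is preserved by translation to the right and by shrinking the imaginary
part, so its interior is connected.

\subsection{Twisted partition functions}
For $U\subseteq V$, let $\Omega_U$ be the set of configurations equal to $1$
outside $U$. Vectors are multiplied site by site. A \emph{twist} is a probability
measure $\mu$ on $\Omega_V$, and we set
\begin{equation}
E_\mu(\sigma)=\sum_\tau\mu(\tau)E(\tau\sigma)
=\sum_\ell J_\ell(1-s_\ell\sigma_\ell),\qquad
\Xi_U(\mu)=\sum_{\sigma\in\Omega_U}e^{-\beta E_\mu(\sigma)},
\end{equation}
where $s_\ell=\sum_\tau\mu(\tau)\tau_\ell$. The point mass at $\one$ is denoted
by $\delta$, so that $\Xi=\Xi_V(\delta)$. We write $\rho\mu$ for the image of
$\mu$ under $\tau\mapsto\rho\tau$. Since
$E_{\rho\mu}(\sigma)=E_\mu(\rho\sigma)$, we have
\begin{equation}
\Xi_U(\rho\mu)=\Xi_U(\mu)\quad(\rho\in\Omega_U),\qquad
\Xi_U(\mu)=\sum_{\rho\in\Omega_X}\Xi_{U\setminus X}(\rho\mu)
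\quad(X\subseteq U).
\label{split}
\end{equation}

\section{Some simple cases}
\subsection{Independent spins}
If $J_{ij}=0$ and $h_i=h>0$, then $\Xi=(1+e^{-2\beta h})^n$ and $g=1/h$. The
general bound $|\log\Xi|\le3ne^{-2\re\beta/g}$ proved below is therefore
attained, up to the factor $3$, as $\beta\to\infty$.

\subsection{Ferromagnets, with and without frustrating bonds}
For a ferromagnet, $(L^{-1})_{ii}$ is the effective resistance between $i$ and
$0$ when the $J_\ell$ are conductances. For all finite subsets of $\mathbb Z^D$,
$D\ge3$, with plus boundary conditions, we can take
\[
g=\int_{[-\pi,\pi]^D}\frac{d^Dp}{(2\pi)^D}\,
\frac1{2J\sum_\nu(1-\cos p_\nu)} .
\]
This is the constant in the infrared bound $\beta_c\le g$ \cite{fss}, and the
real part of $\mathcal H$ begins at $7g/2$. For $D=2$ the resistance is
unbounded, but (B) gives a $g$ independent of the volume.

Now allow both signs, and write $L=L_+-L_-$ according to the sign of $J_\ell$.
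If $L_-\le\vartheta L_+$ with $\vartheta<1$, we can take
$\Lambda=(1+\vartheta)/(1-\vartheta)$ and
$g=\max_i(L_+^{-1})_{ii}/(1-\vartheta)$.

\section{Interactions}
Replacing $J$ by $gJ$ and $\beta$ by $\beta/g$, we set $g=1$ in all derivations.

\subsection{The cost of a twist}
We first assign a real number $\Phi_U(\mu)$ to each twist, with the following
properties:
\begin{itemize}
\item[(i)] $\Phi_U$ is continuous and concave, and
$\Phi_U(\rho\mu)=\Phi_U(\mu)$ for $\rho\in\Omega_U$;
\item[(ii)] $\Phi_U(\delta)=0$ and $\Phi_U(\mu)\le E_\mu(\one)$;
\item[(iii)] $\Phi_{U\setminus X}(\rho\delta)\ge2$ for $X\subseteq U$ and
$\rho\in\Omega_X$, $\rho\ne\one$.
\end{itemize}
We also need to know how the cost changes when the spins in $X\subseteq U$ are
frozen to $\rho\in\Omega_X$:
\[
\Delta_X(\rho)=\Phi_{U\setminus X}(\rho\mu)-\Phi_U(\mu).
\]

\emph{Case (A).} Let $Q_\mu(f)=\sum_\tau\mu(\tau)Q(\tau f)$, and define the cost
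as the classical action of the free field,
\[
\Phi_U(\mu)=\min\{Q_\mu(f):\ f\in\mathbb R^V,\ f=1\text{ outside }U\}.
\]
It is a minimum of linear functions of $\mu$, and the Hessian of $Q_\mu$ is
uniformly positive. Together with $Q_{\rho\mu}(f)=Q_\mu(\rho f)$ this gives (i).
The choice $f=\one$ gives (ii).

Let $f$ be the minimizer. The Cauchy--Schwarz inequality gives
$y_v^2\le G_{vv}\,y^TG^{-1}y$. Hence for $\phi$ supported in $U$,
\[
Q_\mu(f+\phi)-Q_\mu(f)
=\tfrac12\sum_\tau\mu(\tau)(\tau\phi)^TG^{-1}(\tau\phi)\ge\tfrac12\phi_v^2 .
\]
Since $\Phi_{U\setminus X}(\rho\mu)$ is the minimum of $Q_\mu$ under the further
constraint that the field equal $\rho$ on $X$, we obtain
\begin{equation}
\Delta_X(\rho)\ge\tfrac12(\rho_v-f_v)^2\qquad\text{for every }v\in X.
\label{incA}
\end{equation}
For $\mu=\delta$ we have $f=\one$, and (iii) follows. We call $\mu$
\emph{aligned} if $f_v\ge0$ for all $v$.

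\emph{Case (B).} Let a star denote quantities at the real value $\beta=1/4$, and
let $P^*_{U,\mu}$ be the Gibbs measure of $E_\mu$ on $\Omega_U$. By Appendix~A
and the Griffiths inequalities \cite{fv}, every magnetization under
$P^*_{U,\delta}$ is at least $m_1=1-e^{-2}$. We define
\[
\Phi_U(\mu)=4\log\frac{\Xi^*_U(\delta)}{\Xi^*_U(\mu)},
\qquad\text{so that}\qquad
\Delta_X(\rho)=4\log
\frac{P^*_{U,\delta}(\sigma=\one\text{ on }X)}
     {P^*_{U,\mu}(\sigma=\rho\text{ on }X)} .
\]
Property (i) follows from (\ref{split}) and the convexity of $\log\Xi_U^*$ in
$\mu$. Property (ii) follows from
$E_\mu(\sigma)-E(\sigma)=\sum_\ell J_\ell(1-s_\ell)\sigma_\ell\le E_\mu(\one)$.
For (iii), condition $P^*_{U,\delta}$ on $\sigma$ being either $\one$ or $\rho$
on $X$. This amounts to adding infinite ferromagnetic couplings, so the
magnetizations remain at least $m_1$. The ratio above is then at least
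$(1+m_1)/(1-m_1)>e$.

Here we call $\mu$ \emph{aligned} if all magnetizations under $P^*_{U,\mu}$ are
non-negative. For such $\mu$, with $|X|\le2$ and $\rho\ne\one$, the denominator
is at most $1/2$. The numerator is at least $m_1$ by a union bound. Thus
\begin{equation}
\Delta_X(\rho)\ge4\log(2m_1)>2 .
\label{incB}
\end{equation}
In both cases, any twist can be aligned by acting with some $\rho\in\Omega_U$.

\subsection{A maximum principle}
Fix $\beta\in\mathcal H$, and put
\[
\kappa=\re\beta-\tfrac12\ge3,\qquad q=e^{-2\kappa}\le e^{-6}.
\]
We show that for all $U$ and $\mu$,
\begin{equation}
\Xi_U(\delta)\ne0,\qquad
|\Xi_U(\mu)|\le|\Xi_U(\delta)|\,e^{-\kappa\Phi_U(\mu)} .
\label{dom}
\end{equation}
We use induction on $|U|$, as is customary for ratios of partition functions
\cite{barv}. For $U=\emptyset$ we have $\Xi_U(\mu)=e^{-\beta E_\mu(\one)}$, and
(ii) suffices. Suppose then that (\ref{dom}) holds for all proper subsets of $U$.

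First we look at the untwisted model. For $v\in W\subseteq U$, eqn.~(\ref{split})
with $X=\{v\}$, the induction hypothesis and (iii) give
\begin{equation}
\left|\frac{\Xi_W(\delta)}{\Xi_{W\setminus v}(\delta)}-1\right|\le q .
\label{ratio}
\end{equation}
Hence $\Xi_U(\delta)\ne0$, and
$|\Xi_{U\setminus X}(\delta)|\le(1-q)^{-|X|}|\Xi_U(\delta)|$.

Now let $\mu$ maximize $|\Xi_U(\mu)|e^{\kappa\Phi_U(\mu)}$ on the compact set of
twists. By (\ref{split}) and (i), we can take $\mu$ aligned. We must prove that
$\mu=\delta$. The maximum is at least $|\Xi_U(\delta)|>0$, so the complex
probabilities $p_X(\rho)=\Xi_{U\setminus X}(\rho\mu)/\Xi_U(\mu)$ are defined.
For $X\ne\emptyset$ we bound the numerator by induction, and the denominator by
$|\Xi_U(\mu)|\ge|\Xi_U(\delta)|e^{-\kappa\Phi_U(\mu)}$. The result is
\begin{equation}
|p_X(\rho)|\le(1-q)^{-|X|}e^{-\kappa\Delta_X(\rho)} .
\label{prob}
\end{equation}

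Next we show that minus spins are rare at the maximum:
\begin{equation}
e^{-\kappa\Delta_X(\rho)}\le2q\qquad(|X|\le2,\ \rho\ne\one).
\label{rare}
\end{equation}
In case (B) this follows from (\ref{incB}). In case (A), put $k=\kappa/2\ge3/2$,
so that $q=e^{-4k}$. By (\ref{incA}), it is enough to show that
$r=e^{-k(1+f_v)^2}$ is at most $2q$ for each $v\in U$. Suppose that $r>2q$, and
write $u=1-f_v$. Then $r=qe^{4ku-ku^2}$, so $u_0<u\le1$ with
$u_0=(\log2)/(4k)$. The two values of $p_{\{v\}}$ add up to one, and therefore
(\ref{incA}) and (\ref{prob}) give
\[
1-e^{-ku^2}\le q+r<\tfrac32r .
\]
Multiplying by $e^{ku^2}$ and using $e^y-1\ge y$, we find
$\varphi(u)\equiv ku^2e^{4k(1-u)}<3/2$. But $\log\varphi$ is concave, while
\[
\varphi(1)=k\ge\tfrac32,\qquad
\varphi(u_0)=\frac{(\log2)^2e^{4k}}{32k}>4 .
\]
This contradiction proves (\ref{rare}).

Let $P_\ell$ be the complex probability of $\sigma_\ell=-1$ in $\Xi_U(\mu)$. It
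is a sum of at most two terms $p_X(\rho)$, with $X=\ell\cap U$ and
$\rho\ne\one$. Thus
\begin{equation}
|P_\ell|\le4q(1-q)^{-2}\le4.1\,q .
\label{bond}
\end{equation}

Finally we undo the twist slightly. Let $\mu_t=(1-t)\mu+t\delta$ and
$\bar E=E_\mu(\one)=\sum_\ell J_\ell(1-s_\ell)$. The average of (\ref{frus})
over $\mu$ is $\sum_\ell|J_\ell|(1-s_\ell)\le\Lambda\bar E$, so
\[
\frac d{dt}\log|\Xi_U(\mu_t)|\Big|_{t=0}
=\re\Big[\beta\sum_\ell J_\ell(1-s_\ell)(1-2P_\ell)\Big]
\ge\big(\re\beta-8.2\,\Lambda|\beta|q\big)\bar E .
\]
By concavity and (ii), we also have
$\Phi_U(\mu_t)\ge(1-t)\Phi_U(\mu)\ge\Phi_U(\mu)-t\bar E$. Since $t=0$ is a
maximum,
\[
\big(\tfrac12-8.2\,\Lambda|\beta|q\big)\bar E\le0 .
\]
In $\mathcal H$ we have $8.2\,\Lambda|\beta|q\le8.2\,e/45<1/2$. It follows that
$\bar E=0$, that is $\mu=\delta$. This completes the proof of (\ref{dom}).

We now add the principal logarithms of the ratios (\ref{ratio}) for
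$W=\{1,\dots,v\}$, $v=1,\dots,n$. Using $-\log(1-q)\le3e^{-2\re\beta}$ and
restoring $g$, we reach our first main result. \emph{For every admissible $g$,
the partition function has no zeros in $\mathcal H$, and $F=\log\Xi$ is
holomorphic in a neighborhood of $\mathcal H$, with}
\begin{equation}
|F(\beta)|\le3n\,e^{-2\re\beta/g}\qquad(\beta\in\mathcal H).
\label{logbound}
\end{equation}

\section{Resummation of the low temperature series with an energy cutoff}
\subsection{Resummation}
If $c$ is so large that $\Xi(c)<2$, then for $\re\beta\ge c$ we have the
absolutely convergent series
\begin{equation}
F(\beta)=\sum_{r\ge1}\frac{(-1)^{r-1}}r
\sum_{\sigma^1,\dots,\sigma^r\ne\one}
e^{-\beta[E(\sigma^1)+\dots+E(\sigma^r)]}
=\sum_\lambda c_\lambda e^{-\beta\lambda}.
\label{series}
\end{equation}
Ordered by the energy $\lambda$, this is the ordinary low temperature series. To
use it at temperatures independent of $n$ we introduce a smooth cutoff, in the
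spirit of the Riesz means of Dirichlet series \cite{hr}. Let
$\xi_1,\dots,\xi_N$ be independent and uniform on $[1,2]$, and define
\begin{equation}
\theta_N(\lambda)=\Pr(\xi_1+\dots+\xi_N>\lambda),\qquad
F_N(\beta)=\sum_\lambda c_\lambda\,\theta_N(g\lambda)\,e^{-\beta\lambda}.
\end{equation}
The function $\theta_N$ is a piecewise polynomial, equal to $1$ below $N$ and to
$0$ above $2N$. Thus $F_N$ is a finite sum.

We again set $g=1$. For $\re z>0$,
\[
\int_{-\infty}^\infty\theta_N(\lambda)e^{\lambda z}d\lambda=\frac{K(z)^N}z,
\qquad K(z)=\int_1^2e^{\xi z}d\xi=\frac{e^{2z}-e^z}z .
\]
For $N\ge1$ the transform is absolutely integrable on vertical lines. Fourier
inversion, applied term by term, gives for real $\beta$ and large $c>\beta$
\begin{equation}
F_N(\beta)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}
F(\zeta)\,K(\zeta-\beta)^N\frac{d\zeta}{\zeta-\beta}.
\label{perron}
\end{equation}

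Let $b$ be the least number such that
\begin{equation}
b\ge\tfrac72,\qquad64\Lambda b\le e^{2b}.
\label{bdef}
\end{equation}
Then $b=7/2$ for $\Lambda\le4$, and $b=\frac12\log(\Lambda\log\Lambda)+O(1)$ for
large $\Lambda$. Consider
\[
\mathcal D=\{x+iy:\ x\ge b,\ |y|\le be^{2(x-b)}\}.
\]
On this set $|x+iy|\le\sqrt2\,be^{2(x-b)}$. Since $45\sqrt2<64$, we have
$\mathcal D\subset\mathcal H$.

Suppose that $a=\beta-b>0$, and write $\zeta=x+iy$. On the vertical side of
$\mathcal D$ we have $|K(\zeta-\beta)|\le K(-a)\le e^{-a}$. If instead $x\ge b$
and $|y|\ge be^{2(x-b)}$, then
\[
|K(\zeta-\beta)|\le\frac{e^{2(x-\beta)}+e^{x-\beta}}{be^{2(x-b)}}
\le\frac{e^{-2a}+e^{-a}}b\le e^{-a}.
\]

We can now move the contour in (\ref{perron}) to $\partial\mathcal D$. The part
inside $\mathcal D$ moves to the left, and crosses a simple pole with residue
$F(\beta)$. The two remaining parts move to the right, where (\ref{series}) shows
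that $F$ is holomorphic and bounded. The closing segments at height $\pm Y$
contribute $O(Y^{-1}\log Y)$, which vanishes in the limit.

It remains to estimate the integral over $\partial\mathcal D$ by means of
(\ref{logbound}). The vertical side has length $2b$, and there
$|\zeta-\beta|\ge a$. On the two curved sides
$|d\zeta|/|\zeta-\beta|\le(1+2|y|)dx/|y|\le3\,dx$. Hence
\[
|F_N(\beta)-F(\beta)|\le
\frac{ne^{-2b}}{2\pi}\Big(\frac{6b}a+9\Big)e^{-Na}.
\]
Restoring $g$, we obtain our second main result. \emph{For arbitrary couplings
and fields with a unique ground state, every admissible $g$, every $\beta>bg$ and
every $N\ge1$,}
\begin{equation}
\Big|\log Z+\beta H(\one)
-\sum_\lambda c_\lambda\theta_N(g\lambda)e^{-\beta\lambda}\Big|
\le n\Big(1+\frac1a\Big)e^{-Na},\qquad a=\frac\beta g-b .
\label{main}
\end{equation}

\subsection{Combinatorics of defects}
In case (A), the terms of $F_N$ can be generated from the propagator. Take a
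Gaussian field with mean $\one$ and covariance $G$, and condition it to equal
$\sigma$ on $1,\dots,v-1$. Let $\bar\sigma_v$ and $\gamma_v\le g$ be its
conditional mean and variance at $v$. Factoring the Gaussian density gives
\[
Q(\sigma)=\sum_v\frac{(\sigma_v-\bar\sigma_v)^2}{2\gamma_v}.
\]
Call $v$ a \emph{defect} if $\sigma_v\ne\operatorname{sign}\bar\sigma_v$, with
$\operatorname{sign}0=1$. A configuration is recovered from its defects one site
at a time, and only $\one$ has none. Each defect contributes at least $1/(2g)$ to
$Q(\sigma)\le E(\sigma)$. So there are at most $2gE(\sigma)$ defects, however many
spins are flipped. This is the mistake bound of online learning on graphs
\cite{hpw}, and a related argument with conductances is used to count cutsets in
\cite{bassil}.

The terms of (\ref{series}) which enter $F_N$ are therefore labelled by sequences
of non-empty defect sets of total size less than $4N$. There are at most
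$(2n)^{4N}$ of them.

In case (B) we count differently. At $\beta'=g\max(\frac72,\frac12\log8n)$,
eqn.~(\ref{logbound}) gives $\Xi(\beta')-1<1/2$. The number of sequences of total
energy below $2N/g$ is then at most
$e^{2N\beta'/g}\sum_{r\ge1}2^{-r}=\max(e^7,8n)^N$. The configurations involved
can be listed as in \cite{vy}, by fixing one spin at a time and discarding a
branch when a minimum cut computation shows that its energy is too high.

Suppose that $a>0$ is fixed and that the ground state is given, together with $G$
in case (A). Then (\ref{main}) computes $Z$ with relative error $\epsilon$,
deterministically, in $n^{O(\log(n/\epsilon))}$ operations on real numbers.

\subsection{A comment on optimality}
The shape of $\mathcal H$ is forced by the following fact, proved in Appendix~B.
\emph{For every $\varepsilon\in(0,1)$ there is an $x_0$ such that, if
$\Lambda\ge1$ and}
\begin{equation}
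2e(\Lambda+1)\beta_*=e^{2\beta_*},\qquad\re\beta_*\ge x_0,
\label{branch}
\end{equation}
\emph{then some model which satisfies (\ref{frus}), and (A) with $g=1$, has a
zero within distance $\varepsilon$ of $\beta_*$.} For $\Lambda=1$ the model is a
ferromagnet.

For each $\Lambda$, eqn.~(\ref{branch}) has infinitely many solutions, given by
the branches of the Lambert function, and their real parts tend to infinity.
Since $2e>5$, the constant $45$ in (\ref{horn}) cannot be replaced by $5$ for any
$\Lambda$. For large $\Lambda$ there is also a real solution $\beta_*=b+O(1)$, so
zeros come close to the real axis within a bounded distance of the threshold in
(\ref{main}).

We also see that a resummation is needed. A Dirichlet series which converges at a
real $\beta$ converges on the half-plane to its right \cite{hr}, and $\Xi=e^F$
has no zeros there. Thus for every real $\beta$ there is a ferromagnet with $g=1$
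for which $\sum_\lambda c_\lambda e^{-\beta\lambda}$ diverges.

\section{Correlations in an external field, and infinite volume}
We apply (\ref{dom}), (\ref{ratio}) and (iii) to the original model. For
$\beta\in\mathcal H$, any $X\subseteq V$ and $\rho\in\Omega_X\setminus\{\one\}$,
the complex probability of $\sigma=\rho$ on $X$ has modulus at most
$q(1-q)^{-|X|}$. Summing over the $2^{|X|-1}$ patterns with an odd number of
minus signs, we get
\begin{equation}
\Big|\Big\langle\prod_{i\in X}\sigma_i\Big\rangle-1\Big|
\le3\,(2.01)^{|X|}e^{-2\re\beta/g}.
\label{corr}
\end{equation}
The derivation of (\ref{main}) used only (\ref{logbound}) and the absolute
convergence of a Dirichlet series far to the right. It therefore applies to the
low temperature series of every correlation function, with $n$ replaced by
$(2.01)^{|X|}$ and with no restriction on $h$.

For ferromagnets, let $\beta_{1/2}$ be the least inverse temperature at which all
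magnetizations reach $1/2$. Eqn.~(\ref{corr}) shows that $\beta_{1/2}\le7g/2$ for
every admissible $g$. Conversely, $g=48\beta_{1/2}$ is admissible by (B). Up to a
universal factor, the expansion thus converges as soon as the model is ordered at
every site.

Consider now a countable ferromagnet with $\sum_jJ_{ij}<\infty$ for each $i$,
whose plus state satisfies $\langle\sigma_i\rangle^+_{\beta_0}\ge m_0>0$ for all
$i$. By the Griffiths inequalities, $g=24\beta_0/m_0$ is admissible in every
finite volume with plus boundary conditions. The correlations converge for real
$\beta$ as the volume grows, and they obey (\ref{corr}). By Vitali's theorem,
\emph{all correlations of the plus state are analytic for
$\beta>84\beta_0/m_0$.}

If the couplings are invariant under a transitive group, $h=0$ and
$\beta_c<\infty$, then
$\langle\sigma_i\rangle^+_\beta\ge\sqrt{1-\beta_c^2/\beta^2}$ for $\beta>\beta_c$
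\cite{dct}. Taking $\beta_0=\sqrt2\,\beta_c$, we find that \emph{the spontaneous
magnetization and all other correlations of the plus state are analytic for
$\beta>168\beta_c$,} whatever the graph and the range of the couplings.

\section{Final remarks and open problems}
We have shown that the propagator of the Ising field controls a convergent low
temperature expansion, with no auxiliary mass and in any external field.
Frustration enters the threshold only through $\log\Lambda$, and the zero-free
region is optimal at large $\re\beta$ up to a constant factor in its width.

Case (A) extends to $p$-spin interactions, with bonds $\ell$ of at most $p$
sites. Eqn.~(\ref{rare}) holds in that case for all $X$, so (\ref{bond}) becomes
$|P_\ell|\le(2.01)^pq$. The constants $45$ and $64$ are then replaced by
$11(2.01)^p$ and $16(2.01)^p$.

The ground state is an input to the expansion, and degenerate ground states are
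not covered. For a typical spin glass $g$ and $\Lambda$ may grow with $n$, in
which case the range of temperatures shrinks with the volume. The constants are
not optimized. It would be interesting to know whether, for ferromagnets, uniform
order at $\beta_0$ implies analyticity for all $\beta>\beta_0$.

\appendix
\section{Amplification of the magnetization}
Assume (B) with $g=1$, and put $m_0=24\beta_0\le1$. The magnetization
$\langle\sigma_i\rangle_\beta$ is the probability that $i$ is connected to $0$ in
the random cluster representation. That measure dominates independent percolation
with parameters $\tanh\beta J_\ell$, and is dominated by independent percolation
with parameters $1-e^{-2\beta J_\ell}$ \cite[Chaps.~1 and 3]{grim}.

Let $r=\lceil2/m_0\rceil\le3/m_0$, so that $2r\beta_0\le1/4$. Since
$\tanh y\ge1-e^{-y}$ for $y\ge0$, the random cluster measure at $\beta=1/4$
dominates the union of $r$ independent percolations with parameters
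$1-e^{-2\beta_0J_\ell}$. Each of these connects $i$ to $0$ with probability at
least $m_0$. Therefore
\[
\langle\sigma_i\rangle_{1/4}\ge1-(1-m_0)^r\ge1-e^{-2}.
\]

\section{Zeros on trees}
We use Montel's theorem on a tree recursion, a method applied to partition
function zeros by Peters and Regts \cite{pr}.

Let $\alpha=(\Lambda+1)/2$, and take a rooted $M$-ary tree of depth $d$ with
couplings $\alpha/M$. With $\omega=2\alpha/\sqrt M$, put the field $1+\omega$ on
the leaves and $1-\alpha+\omega$ on the other sites. The diagonal entries of $L$
are at least $1+\omega$, and the adjacency matrix has norm at most $2\sqrt M$.
Thus $L\ge I$, the ground state is $\one$, and (A) holds with $g=1$. A
configuration with $s$ minus spins has $E\ge2s$, so the left side of (\ref{frus})
is at most $E+4(\alpha-1)s\le\Lambda E$.

The ratio of the partition functions with root spin $-1$ and $+1$ satisfies
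\[
R^M_0=e^{-2\beta(1+\omega)},\qquad
R^M_{d+1}=e^{-2\beta(1-\alpha+\omega)}
\left(\frac{e^{-2\beta\alpha/M}+R^M_d}{1+e^{-2\beta\alpha/M}R^M_d}\right)^M,
\]
and $R^M_d=-1$ implies $\Xi=0$. As $M\to\infty$, $R^M_d$ converges to
$R_d=e^{w_d-2\beta}$, where
\[
w_0=0,\qquad w_{d+1}=S_\beta(w_d),\qquad
S_\beta(w)=\frac{4\alpha\beta}{1+e^{2\beta-w}} .
\]
The convergence is locally uniform wherever $R_0,\dots,R_{d-1}\ne-1$.

Suppose that the statement of Section~5.3 fails for some $\varepsilon$. Then
there are pairs $(\alpha_j,\beta_j)$ with $4e\alpha_j\beta_j=e^{2\beta_j}$ and
$\re\beta_j\to\infty$, such that no tree with parameter $\alpha_j$ has a zero in
the disc $O_j=\{|\beta-\beta_j|<\varepsilon\}$. As $j\to\infty$,
\begin{equation}
S_{\beta_j+\zeta}(w)
=\frac{(1+\zeta/\beta_j)\,e^{w-1-2\zeta}}{1+e^{w-2\beta_j-2\zeta}}
\longrightarrow e^{w-1-2\zeta}
\label{limit}
\end{equation}
locally uniformly in $(w,\zeta)$. The limiting map fixes $t$ when $\zeta$ equals
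$\psi(t)=\frac12(t-1-\log t)$. Choose a small open disc $B$ around $t=1$ on which
$|\psi|<\varepsilon/2$, and a real $t_0<1$ in $B$. Then $\psi(t_0)>0$.

Let $\mathcal N$ be a small disc around $\psi(t_0)$. For $\zeta\in\mathcal N$ and
large $j$, eqn.~(\ref{limit}) shows that $S_{\beta_j+\zeta}$ maps the unit disc
into a smaller concentric disc. By the Schwarz lemma it has a unique fixed point
there, and $w_d$ converges to it. In particular $|R_d|<1$ on
$\beta_j+\mathcal N$.

It follows, by induction on $d$ and Hurwitz's theorem, that each $R_d$ is
holomorphic on $O_j$ and omits the value $-1$. It also omits $0$. By Montel's
theorem, a subsequence converges on $O_j$ to a holomorphic function $R$. The
meromorphic function $w=4\alpha_j\beta R/(1+R)$ continues the fixed point from
$\beta_j+\mathcal N$ to all of $O_j$.

On the other hand, let $t\in B$ and let $j$ be large. By Rouch\'e's theorem, the
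equation $S_{\beta_j+\zeta}(t)=t$ has a unique solution $\zeta=\psi_j(t)$ in
$|\zeta|<\varepsilon$. The functions $\psi_j$ are holomorphic and converge to
$\psi$ uniformly on $B$. For $t$ near $t_0$ we have $|t|<1$ and
$\psi_j(t)\in\mathcal N$, so
\[
w(\beta_j+\psi_j(t))=t .
\]
This identity extends to all of $B$, and hence $\psi_j$ is injective. By Hurwitz's
theorem, the non-constant limit $\psi$ is injective too. This is impossible,
because $\psi'(1)=0$.

\end{document}
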